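# Extensive hole–defect chaos with identical defects in the self-disordering lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice model proposed by Howard and van Hecke for hole–defect chaos in the one-dimensional complex Ginzburg–Landau equation. We prove that the version with strictly identical defects is extensively chaotic. For open sets of parameters its entropy per site is positive, and the number of positive Lyapunov exponents on an invariant set grows in proportion to the system size. When the holes are uncoupled from the background, the entropy of the defect pattern vanishes. For the phase-conserving version we prove chaos on finite rings at the published zigzag parameters, and show that this chaos survives removal of the coupling.

## I. Introduction

Between its laminar and strongly turbulent regimes, the complex Ginzburg–Landau equation (CGLE)

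$$\partial_tA=A+(1+ic_1)\partial_x^2A-(1-ic_3)|A|^2A \tag{1}$$

supports states built from two local structures. *Holes* are propagating phase twists with one unstable mode [1]. A growing hole ends in a *defect*, a zero of $A$, which launches two new holes. When only one of the two survives, a *zigzag* results [2].

Howard and van Hecke [3,4] argued from simulations that hole–defect chaos is due to self-disordering. Each hole perturbs the phase gradient behind it, and later holes respond to that perturbation. Differences between defect profiles should then be inessential.

They expressed this idea in a lattice model with two alternative defect rules. Rule (A) makes all defects identical and is therefore the direct test, but in their simulations it absorbed small perturbations. They adopted rule (B), which conserves phase exactly at the price of some scatter in the profiles, and concluded that only rule (B) is really chaotic [4]. We know of no theorem about either version.

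Our aim is to decide the question for this model by proof. *With identical defects, coupling to the background is enough to produce extensive chaos, and without that coupling the defect pattern has zero entropy.* Thus neither scatter nor exact phase conservation is needed. We also prove that rule (B) is chaotic, but find that it stays so without coupling. Chaos under rule (B) therefore does not by itself demonstrate self-disordering.

The closest rigorous results concern weakly coupled chaotic maps [5], and arrays of chaotic soliton pairs in a quintic CGLE with broken phase symmetry [6]. We borrow from the latter the strategy of selecting orbits whose units do not drift. Here, however, the units share a diffusing field that they drive at order one. Treating a long passage near a saddle as a boundary-value problem goes back to Shilnikov [7]. The overshoot of a threshold in discrete time, which we exploit, is familiar from micro-chaos in digital control [8].

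Section II recalls the model, and Section III solves the dynamics near one defect. Section IV states the results and compares the two rules. Section V controls the background and completes the proof, and Section VI discusses the scope of the results.

## II. Lattice model

Each site carries a real number $\phi$. At time $t$, the cells $(x,x+1)$ with $x+t$ even are updated, $(\phi_l,\phi_r)\to(\phi_l',\phi_r')$. A site is active if $|\phi|>\phi_t$, and otherwise belongs to the background. A right-moving hole is a positive active value $\phi_l$. Left-moving holes follow from the reflection $(\phi_l,\phi_r)\to(-\phi_r,-\phi_l)$.

The rules of Ref. [4] are as follows. The first three preserve $\phi_l+\phi_r$.

- *Diffusion* (no hole): $\phi_r'=D\phi_l+(1-D)\phi_r$.
- *Collision* (two holes): $\phi_l'=\phi_r'=(\phi_l+\phi_r)/2$.
- *Hole step* (one hole, $\phi_l<\phi_d$): $\phi_r'=\phi_l+\lambda(\phi_l-\phi_n-g\phi_r)$.
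- *Defect* (one hole, $\phi_l>\phi_d$): the forward daughter is $\phi_r'=\phi_{ad}$. The backward daughter is $\phi_l'=\phi_d-1-\phi_{ad}$ under rule (A), and $\phi_l'=\phi_l+\phi_r-1-\phi_{ad}$ under rule (B).

We assume $\lambda>0$, $0<D<1$, $0<\phi_t<\phi_n<\phi_d$ and $\phi_{ad}>\phi_t$. The coupling $g\le0$ satisfies $\kappa:=-\lambda g\le1$. We put $v=D/(1-D)$ and

$$u_d=\phi_d-\phi_n,\qquad u_f=\phi_{ad}-\phi_n,\qquad u_b=1+\phi_{ad}-\phi_d-\phi_n. \tag{2}$$

Write $\xi=\phi-\phi_n$ for a right-moving hole and $\xi=\phi+\phi_n$ for a left-moving one. In either direction, a hole reads the background value $b$ ahead of it and leaves a trail $b'$:

$$\xi'=(1+\lambda)\xi+\kappa b,\qquad b'=(1-\kappa)b-\lambda\xi. \tag{3}$$

If a right-moving hole enters a defect cell with $\xi=y$, its backward daughter starts from

$$\xi_1=-u_b+\theta\,(y+b-u_d), \tag{4}$$

where $\theta=0$ for rule (A) and $\theta=1$ for rule (B).

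We call an orbit *regular* if holes are created only by defects. Let $\mathcal N(R)$ be the number of defect patterns that regular orbits display in an $R\times R$ space–time window. The entropy per site and time step is

$$h=\limsup_{R\to\infty}R^{-2}\ln\mathcal N(R).$$

This is the analog for defect patterns of the entropy per unit volume of Ref. [9].

## III. Hole–defect dynamics

### A. Hole → defect

Put $z=1/(1+\lambda)$. Solved backward in time, the hole equation is a contraction:

$$\xi=z\xi'-\kappa zb. \tag{5}$$

On a flat background $\beta$, the coherent hole is $\xi=g\beta$, and its trail equals $\beta$. Consider a right-moving parent that reads $\beta$ at every step and reaches its defect cell with $\xi=y$. With $Y=y-g\beta$, its value and trail $i$ steps earlier were

$$\xi=g\beta+Yz^i,\qquad b'=\beta-\lambda Yz^i. \tag{6}$$

### B. Defect → holes

The backward daughter runs through this trail after it has diffused. Define

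$$a=\frac{1-D}{1-Dz},\qquad r=D+(1-D)az,\qquad c=\frac{\kappa(1-D)}{2+\lambda-2D}.$$

Then $0<a,r<1$ and $0\le c\le\kappa/2$.

**Lemma 1.** *Suppose that the parent has read $\beta$ forever, that the backward daughter obeys (3) forever, and that all values are bounded. Then the daughter enters its $k$th cell with*

$$\xi_k=g\beta+cYr^{k-1}, \tag{7}$$

*and its trail lies between $\beta-\lambda Y$ and $\beta$.*

*Proof.* Place the defect at $(x,t)=(0,0)$. The diffusion cells between parent and daughter are at $(x,t)=(-i-k,\,k-i)$, with $i,k\ge1$. Their right inputs $p_{i,k}$ and left inputs $q_{i,k}$ satisfy

$$p_{i,k+1}=Dp_{i,k}+(1-D)q_{i,k},\qquad q_{i-1,k}=Dq_{i,k}+(1-D)p_{i,k}.$$

Here $p_{i,1}$ is the trail (6), and the daughter reads $q_{0,k}$. The second relation determines a bounded $q_{\cdot,k}$ from $p_{\cdot,k}$, so there is only one bounded solution. By substitution it is

$$p_{i,k}=\beta-\lambda Yz^ir^{k-1},\qquad q_{i,k}=\beta-\lambda Yaz^{i+1}r^{k-1}.$$

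Iterating (5) gives

$$\xi_k=-\kappa\sum_{j\ge k}z^{j-k+1}q_{0,j}=g\beta+\frac{\kappa\lambda az^2}{1-zr}\,Yr^{k-1}.$$

Since $1-zr=(1-z)[1+(1-2D)z]/(1-Dz)$, the fraction equals $c$. By (3), the trail is $\beta-\lambda Yr^{k-1}[(1-\kappa)az+c]$, and the bracket lies in $[0,1]$. ∎

Equating (4) with (7) at $k=1$ shows that the daughter stays near the coherent hole precisely when the parent ends at

$$y=y(\beta):=\frac{u_b+\theta(u_d-\beta)+(1-c)g\beta}{\theta-c}. \tag{8}$$

The denominator measures how strongly a parent can steer its daughter. Under rule (A) it is $-c$, and the information passes entirely through the trail. It vanishes only for rule (A) with $g=0$, which we exclude until Theorem 2.

Measure the parent and the backward daughter by $\xi$, and all other sites by $\phi$. The defect then adds $\phi_{ad}+\xi_1-y-\beta$ to the sum of the field. With $y=y(\beta)$, this amount is

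$$\mu(\beta)=2\phi_n-1+(1-\theta)\,[u_d-y(\beta)-\beta]=:\mu_0-m\beta. \tag{9}$$

For rule (A), $m=1+(1-c)|g|/c>0$. For rule (B), $m=0$. By reflection, a left-moving parent on the level $\beta$ adds $-\mu_0-m\beta$.

### C. Thresholds and the forward daughter

So far we have ignored the thresholds. Fix $\beta\ge0$, take $y=y(\beta)$, and require

$$u_d<y<(1+\lambda)u_d+\kappa\beta,\qquad |g|\beta<u_d,\qquad cY<\phi_n-\phi_t,\qquad \lambda Y<\phi_t. \tag{10}$$

By (6), the first condition makes the parent cross $\phi_d$ exactly on its last step. By Lemma 1, the others keep the backward daughter active and below $\phi_d$, and bound both trails from below by $-\phi_t$.

The forward daughter can be removed in two ways.

*Decay.* We require

$$\beta>0,\qquad u_f<g\beta,\qquad \beta+\lambda\phi_n<\phi_t,\qquad \mu(\beta)>2v\beta. \tag{11}$$

The daughter takes the decreasing values $\phi_n+g\beta-(g\beta-u_f)(1+\lambda)^k$. We include in (11) the requirement that none of them equals $\phi_t$. While the daughter is active, each decrement is below $\lambda\phi_n$. Hence its trail is inactive, and after a fixed number of steps it becomes inactive itself.

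*Collision.* We require

$$\beta=0,\qquad \phi_t-\phi_n<(1+\lambda)^2u_f<u_d,\qquad \lambda(1+\lambda)|u_f|<\phi_t. \tag{12}$$

The daughter then remains an ordinary hole for two steps. Suppose that it meets an opposite forward daughter after each has made at most two steps. The trails and the collision products are at most $\lambda(1+\lambda)|u_f|$ in modulus, and so are inactive.

In both cases $\beta<\phi_t$ and $|g|\beta<\phi_n-\phi_t$. Coherent holes on any level in $[-\beta,\beta]$ are therefore also active and below $\phi_d$, with inactive trails.

We use the term *ideal values* for the values in these coherent holes, in the defect solution above, and in its mirror image. They satisfy all threshold inequalities with a fixed positive margin.

## IV. Mechanism of hole–defect chaos

### A. Zigzag patterns

Let $L$ be a large multiple of 4. In the decay case, define $\gamma>0$ by

$$2v\beta\,(1+1/\gamma)=\mu(\beta), \tag{13}$$

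and put $G=2\lfloor\gamma L/2\rfloor$. In the collision case, put $\gamma=0$ and $G=4$. Write $\Lambda=L+G$.

In the reference pattern, zigzag $j$ has turning points $j\Lambda$ and $j\Lambda+L$. Its $n$th defect occurs at time $nL$, at the right turning point if $n+j$ is odd and at the left one otherwise. Its $n$th *leg* is the backward daughter that runs from defect $n-1$ to defect $n$.

Now choose arbitrary symbols $\sigma_{j,n}\in\{0,1\}$, and delay the straight line carrying each leg by $2\sigma_{j,n}$ steps. Defect $n$ then occurs at time $nL+\sigma_{j,n}+\sigma_{j,n+1}$, displaced outward by $\sigma_{j,n+1}-\sigma_{j,n}$. The defects therefore determine the symbols.

In the decay case, each forward daughter disappears after the fixed number of steps found above. In the collision case, the right-moving forward daughter of zigzag $j$ meets that of zigzag $j+1$ after $1+\sigma_{j+1,n}-\sigma_{j,n+1}\in\{0,1,2\}$ hole steps, and symmetrically for its partner.

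We call the resulting assignment of a rule to every cell the *pattern* $\sigma$.

### B. Chaos with and without coupling

**Theorem 1.** *Assume (10), together with (11) or (12).*

*(a) Under rule (A) with $g<0$, for all sufficiently large $L$, every pattern $\sigma\in\{0,1\}^{\mathbb Z^2}$ is realized by a regular orbit. Consequently*

$$h\ge\frac{\ln2}{L\Lambda}>0.$$

*For the same $L$ and every even $N$, the ring of $N\Lambda$ sites has an ergodic invariant measure whose positive Lyapunov exponents sum to at least $N\ln2/L$. Their number is at least a constant times $N$.*

*(b) Under rule (B) with $g\le0$, fix an even $N$. For all sufficiently large $L$, every pattern on the ring of $N\Lambda$ sites is realized, and the same bound on the sum of the exponents holds.*

The proof is given in Section V. The uncoupled case is elementary.

**Theorem 2.** *Under rule (A) with $g=0$, we have $h=0$ for all other parameter values. On a ring, the number of defect patterns of regular orbits grows at most polynomially in time.*

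*Proof.* Holes ignore the background, and newborn holes have fixed values. Unless it collides first, each daughter therefore has a predetermined fate: it decays or forms a defect after a fixed time, or it does neither.

The pattern in a window is thus fixed by the holes that enter it and by their fates. There are $O(R)$ entry points with $O(R)$ options each, so $\ln\mathcal N(R)=O(R\ln R)$. On a ring of $\ell$ sites observed for $T$ steps, the count is at most $(CT)^\ell$. ∎

### C. Parameter values

All the inequalities are strict, so they persist under small changes of the parameters.

For rule (A), they can be met for every $\lambda$, $D$, $0<\kappa\le1$ and $\phi_t<1$. Take $\beta=u_f=0$, $u_d$ small, and $cu_d<-u_b<c(1+\lambda)u_d$. Then $\phi_n=1-u_d-u_b$ is close to 1, and (10) and (12) hold.

The decay case gives a region that does not shrink as $\lambda\to0$ at fixed $g<0$. Suppose that

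$$0<u_b<\min\Big\{u_d,\;-u_f,\;|g|\phi_t,\;\frac{|g|(2\phi_n-1)}{1+2v}\Big\}.$$

Under rule (A), $y(\beta)$ increases through $u_d$ at $\beta=(u_b+cu_d)/[(1-c)|g|]$, which tends to $u_b/|g|$. For every small $\lambda$, a slightly larger $\beta$ satisfies (10) and (11).

Table I gives examples with the constants $\lambda=0.1$, $D=0.05$, $\phi_t=0.15$ and $\phi_{ad}=0.75$ of Ref. [4], for which $c=0.0475|g|$. Each line is checked by substitution in (8)–(12).

**Table I.** Parameters covered by Theorem 1. The last column is the interval allowed for $y$ by (10).

| rule | $g$ | $\phi_n$ | $\phi_d$ | case | $\beta$ | $y(\beta)$ | interval |
|---|---|---|---|---|---|---|---|
| (A) | −3 | 0.787 | 0.970 | decay | 0.008 | 0.1935 | (0.183, 0.2037) |
| (A) | −3 | 0.590 | 1.260 | collision | 0 | 0.7018 | (0.670, 0.737) |
| (B) | −3 | 0.787 | 0.932 | decay | 0.011 | 0.1594 | (0.145, 0.1628) |
| (B) | 0 | 0.787 | 0.932 | decay | 0.020 | 0.1560 | (0.145, 0.1595) |

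The third line is the calibration of Ref. [4] for $c_1=0.6$, $c_3=1.25$. That paper quotes $\phi_{ad}=0.75$ in its Fig. 8 and $0.65$ in its text. We use the former, since with the latter the backward daughter would decay on a zero background, contrary to the lifetime tabulated there.

The fourth line has the same thresholds and no coupling. For these parameters rule (B) is chaotic, whereas rule (A) has zero entropy by Theorem 2. That chaos is therefore due to the scatter which rule (B) introduces.

## V. Self-disordered background

### A. A linear boundary-value problem

Fix a pattern on a ring of $N\Lambda$ sites, with $N$ even, between the times $t_0=L/2$ and $t_1=ML+L/2$. At both times there are $N$ holes, each near the middle of a leg.

Apply in each cell the rule prescribed by the pattern, ignoring the thresholds. Let $f=\xi$ on the legs and $f=\phi$ elsewhere. The rules are affine, and they conserve the sum of $f$ except at defects. We call any cell other than a diffusion cell a *hole cell*.

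As initial background we take the linear interpolation between $-\beta$ at left turning points and $\beta$ at right turning points. In the variable $X=x/L$, it tends to a profile $B^*(X)$ of period $1+\gamma$. The $N$ initial hole values are unknown, and we require $\xi=0$ for the $N$ holes at time $t_1$.

Finally, we multiply the initial background and the constant terms in all rules by a factor $\nu\in[0,1]$. The actual problem is $\nu=1$, and its homogeneous version is $\nu=0$.

**Lemma 2.** *Take a sequence of such problems with $L\to\infty$ and uniformly bounded solutions. The patterns and $M$ are arbitrary. So is $N$ under rule (A), while $N$ is fixed under rule (B). Mark one hole cell in each problem. Along a subsequence, the factors converge to some $\nu$, and the inputs and outputs of the marked cell converge to $\nu$ times ideal values.*

We prove this in the next three subsections. Rings are regarded as periodic configurations on the line, and constants $C$ do not depend on $L$, $M$, $N$ or $\sigma$.

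### B. Smoothing

Let $P_s$ be the kernel of $s$ pure diffusion steps. Let $\Delta P_s$ be the difference between the weights that it gives to the two outputs of one cell. At distance $d$, with $\Gamma_s(d)=(2\pi vs)^{-1/2}e^{-d^2/2vs}$, the local limit theorem gives

$$
\begin{aligned}
P_s&=\Gamma_s(d)+O(s^{-1}),&\qquad P_s&\le Cs^{-1/2}e^{-d^2/Cs},\\
\Delta P_s&=\alpha\,\Gamma_s'(d)+O(s^{-3/2}),&\qquad |\Delta P_s|&\le Cs^{-1}e^{-d^2/Cs},
\end{aligned}\tag{14}
$$

for some constant $\alpha$.

Indeed, at wavenumber $\omega$ the $2\times2$ transfer matrix has eigenvalues solving $\zeta^2-2D\zeta\cos\omega+2D-1=0$. For $|\omega|\le\pi/2$ they lie inside the unit circle, except at $\omega=0$. There a simple branch behaves as $1-v\omega^2/2$, with left and right eigenvectors $(1,1)$. Expansion about $\omega=0$ gives the asymptotics, and a shift of the contour gives the Gaussian bounds.

Write each hole cell as a diffusion cell followed by bounded corrections. These are a transfer $J$ from its left to its right output and, at a defect, an addition to the field. Count the initial hole values as additions too. Then $f(x,t)$ is the diffused initial profile, plus the transfers weighted by $\Delta P$, plus the additions weighted by $P$.

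Let $F_s(x,t)$ be this sum with all corrections younger than $s$ steps omitted. We claim that

$$|F_s-F_{s'}|\le C\big(s^{-1/2}+\sqrt{s'}/L\big),\qquad 1\le s\le s'\le L^2. \tag{15}$$

To see this, divide the ages into windows of length $L$. In one window, each site meets boundedly many hole cells, and each interval of length $L$ contains boundedly many additions.

Consider a window whose least age is $s_0$. By (14), its transfers contribute at most $C\sum_d\min(s_0^{-1},d^{-2})\le Cs_0^{-1/2}$. Its additions also contribute at most $Cs_0^{-1/2}$. Summing over $s_0=s+nL\le s'$ proves (15).

Introduce $\tau=t/L^2$, and move the origin to a turning point and time near the marked cell. For fixed $\varepsilon>0$, the function $F_{\varepsilon L^2}$ is either a bounded field diffused for the time $\varepsilon L^2$, or the diffused initial profile. By (14) it is asymptotically Lipschitz in $X$.

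It is also asymptotically continuous in $\tau$, up to an error $O(\sqrt\varepsilon)$. Indeed, $F_{s}(x,t)$ and $F_{s+t'}(x,t+t')$ are diffusions of the same field, and (15) allows us to change the index back.

By (15), $F_{\sqrt L}$ differs from $F_{\varepsilon L^2}$ by $O(\sqrt\varepsilon)+o(1)$. Since $\varepsilon$ is arbitrary, the Arzelà–Ascoli theorem gives a subsequence along which $F_{\sqrt L}$ converges locally uniformly to a bounded continuous function $B(X,\tau)$. Either its time interval extends to $-\infty$, or $B=\nu B^*$ at its initial time.

If the backward light cone of a site contains no hole cell younger than $s\le\sqrt L$, then $f=F_s$ at that site. Hence

$$f=B+O(s^{-1/2})+o(1). \tag{16}$$

### C. Hole cells

Holes move at the maximal speed, so the value read by a hole does not depend on the earlier cells of that same hole. If a leg is $k$ steps old, the nearest hole cells in the backward cone of this value belong to the previous leg, and they are at least $k-O(1)$ steps old. For the values read by a forward daughter, the nearest such cells are at least $L/2$ steps old. A hole approaching from the opposite side lies outside the cone until the collision itself.

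Thus (16) applies, and there are two possibilities.

*Far from defects.* Suppose that the distance of a cell from both ends of its leg tends to infinity. The values read there, and in any fixed number of subsequent cells, tend to $B$. The contraction (5) gives $\xi\to gB$, and (3) gives $b'\to B$. The exception is a cell at a bounded distance $k$ from $t_1$, where the final condition gives $\xi\to gB(1-z^k)$.

*Near a defect.* Pass to the limit in fixed neighborhoods of a defect. The result is a bounded solution on the infinite lattice, in which the parent and the forward daughter read the constant level $B$. Lemma 1 applies. All values are therefore those of Section III for that level, with the constant terms multiplied by $\nu$. In particular, the addition tends to $\pm\nu\mu_0-mB$, with the upper sign at right turning points.

These statements hold for every sequence of cells, so they hold uniformly on bounded sets of $(X,\tau)$.

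### D. Large-scale equation

Express $F_{\sqrt L}$ at time $\tau$ through the field at an earlier time $\tau'$ and the intervening corrections. By (16), the earlier field is $B+o(1)$ outside a vanishing fraction of the sites. By (15), corrections younger than $\varepsilon L^2$ contribute $O(\sqrt\varepsilon)+o(1)$. For older corrections we use (14), whose Gaussian bounds control the distant terms.

Outside a vanishing fraction of the hole cells, the transfer is

$$J=\mp(1-D)(1-g)B+o(1),$$

with the upper sign for right-moving legs. Each core is crossed alternately in the two directions. The two Riemann sums therefore have opposite limits and cancel. The remainder in $\Delta P$ is $O(L^{-3})$ for each of the $O(L^2)$ hole cells in a unit box of $(X,\tau)$, and is negligible.

Each turning point $X_p$ receives one addition per $2L$ steps. Letting $L\to\infty$ and then $\varepsilon\to0$, we find that $B$ satisfies the integral (Duhamel) form of

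$$\partial_\tau B=\frac v2\,\partial_X^2B+\frac12\sum_p\big(\pm\nu\mu_0-mB\big)\,\delta(X-X_p). \tag{17}$$

The profile $\nu B^*$ is a stationary solution. In the decay case, the slope of $B^*$ jumps by $-2\beta(1+1/\gamma)$ at a right turning point, and (13) is exactly the balance required by (17). In the collision case, the turning points coincide in pairs, their sources cancel, and $B^*=0$.

The difference $E=B-\nu B^*$ is thus a bounded solution of the heat equation with point sinks of strength $m/2$. It either starts from zero or exists for all negative times. We show that it vanishes.

*Rule (A).* Here $m>0$. Let $\ell$ be the total local time spent at the points $X_p$, during one time unit, by a Brownian motion of variance $v$. The points form a periodic set, so $\rho:=\sup_X\mathbb E_Xe^{-m\ell/2}<1$. The Feynman–Kac formula shows that $\sup_X|E|$ is nonincreasing and contracts by the factor $\rho$ per time unit. Hence $E=0$.

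*Rule (B).* Here $m=0$, and the ring has a fixed length in $X$. Each zigzag adds $\nu(2\phi_n-1)$ and $-\nu(2\phi_n-1)$ alternately, so the sum of $f$ stays bounded. Therefore $B$ has zero mean, as does $B^*$. The spectral gap of the heat equation on the ring gives $E=0$.

So $B=\nu B^*$. Since $B^*$ vanishes in the middle of each core, the exceptional cells near $t_1$ also take ideal values. Together with Subsection C, this proves Lemma 2. ∎

### E. Orbits, entropy and Lyapunov exponents

*Existence.* Suppose that, for arbitrarily large $L$, the homogeneous problem has a nonzero solution, or that solutions with $\nu=1$ are not uniformly bounded. Rescale these solutions so that $\max|f|=1$. Then $\nu\to0$.

Diffusion only takes averages, so the maximum is attained at an input or output of a hole cell. Marking that cell contradicts Lemma 2.

The affine map from the $N$ initial hole values to the $N$ final ones is therefore injective, and hence bijective. For large $L$, the problem with $\nu=1$ has a unique solution, and it is uniformly bounded.

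*Thresholds.* Applying Lemma 2 again, all hole cells take ideal values up to a uniform error $o(1)$. Every other value is an average of initial background values and inactive outputs of hole cells. By Section III C, all threshold inequalities hold with a fixed margin once $L$ is large. The solution is thus a regular orbit of the model, with the prescribed pattern.

Let the time interval grow in both directions. Under rule (A), also approximate an arbitrary pattern by spatially periodic ones with $N\to\infty$. The uniform bounds give limit orbits, and the margin ensures that they obey the same rules. This realizes every pattern.

*Entropy.* An $R\times R$ window contains $(1+o(1))R^2/(L\Lambda)$ legs with independent symbols, so $h\ge\ln2/(L\Lambda)$. Different patterns also differ in $\phi$ by a fixed amount at some site. The same bound therefore holds for the topological entropy per site of the field itself.

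*Lyapunov exponents.* On a ring, let $K$ be the closure of the set of states of these orbits at the times $t_0+2L\mathbb Z$. It is compact and invariant under the $2L$-step map. Because of the margin, this map is locally affine near $K$, and extends from there to a smooth map of a compact manifold.

Reading off the future symbols maps $K$ continuously onto the full one-sided shift on $2^{2N}$ symbols. The uniform Bernoulli measure lifts to an ergodic measure on $K$ with entropy at least $2N\ln2$.

Ruelle's inequality [10] states that the entropy of an ergodic measure of a $C^1$ map is at most the sum of its positive Lyapunov exponents. That sum is therefore at least $N\ln2/L$ per time step. Each exponent is bounded by a constant fixed by the cell rules, so the number of positive ones is at least proportional to $N$. This completes the proof of Theorem 1. ∎

## VI. Conclusion

We have proved that self-disordering alone generates extensive chaos in the lattice model of hole–defect dynamics. Every defect has the same profile. The trail records the state of the parent, passes it to the daughter with the explicit weight $c$, and the daughter amplifies it. The holes also build the large-scale background that keeps this process going.

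Exact phase conservation is not required. In fact, its violation under rule (A) supplies the damping $m>0$ that makes our estimates independent of the system size.

Three limitations should be stated.

- The chaotic sets are not shown to attract typical initial states. Our results are therefore compatible with the absorption of perturbations seen in Ref. [4], which resembles stable chaos [11].
- For rule (B), the length $L$ depends on the number of zigzags. Positive entropy per site on the infinite lattice remains open for that rule.
- The construction uses the overshoot of $\phi_d$ in discrete time. It works for arbitrarily small $\lambda$, but gives no entropy bound uniform as $\lambda\to0$, and it proves nothing about Eq. (1) itself.

For the CGLE, the results point to a quantity worth determining: the analog of $c$, that is, the response of a daughter hole to the wake of its parent when the defect profile is held fixed.
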